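\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\term}[1]{\emph{\textbf{#1}}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\lce}{\operatorname{lce}}

\title{Lempel Ziv Factorization, Two Blocks at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using ordinary suffix trees of pairs of text blocks, of the theorem of Fischer, I and K\"oppl that the LZ77 and LZ78 factorizations of a text of length $n$ over an integer alphabet are computable in linear time within $(1+\epsilon)n\lg n+\Oh{n}$ bits, output included.
\end{abstract}

\section{Introduction}
Many compressors and text indexes start from the LZ77~\cite{lz77} or the LZ78~\cite{lz78} factorization of their input. A suffix tree yields either one in linear time, but it occupies several machine words per letter, so memory tends to run out before time does. Fischer, I and K\"oppl~\cite{fik} showed that little more than $\lg n$ bits per letter suffice. We reprove their result in the following form, which covers the time bound $\Oh{n/\epsilon^2}$ stated there.

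\begin{theorem}\label{thm}
Let $0<\epsilon\le 1$. The LZ77, the classic LZ77 and the LZ78 factorization of a read-only text of length $n$ over an integer alphabet of size $n^{\Oh{1}}$ can each be computed deterministically in $\Oh{n/\epsilon}$ time and $(1+\epsilon)n\lg n+\Oh{n}$ bits. This space includes the output, which gives constant-time access to every factor.
\end{theorem}

The proof in~\cite{fik} compresses the suffix tree of the whole text. It needs small-space suffix sorting and succinct versions of the tree and of the LCP array. It also needs several passes that turn the inverse suffix array into the output, counting lemmas showing that these passes do not overwrite live data, and an induction bounding the space for the LZ78 edge counters.

None of this is used here. We cut the text into $\Oh{1/\epsilon}$ blocks and index only two of them at a time. A textbook suffix tree is then affordable, because the block length absorbs its constant factor. For every position of the block being parsed we remember one pair of integers, the best match found so far.

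\subsubsection{Related Work.}
The successors~\cite{ks,fiks} of~\cite{fik} also work on a succinct or compressed suffix tree of the entire text. With~\cite{mnn}, this line reaches deterministic linear time in $\Oh{n\lg\sigma}$ bits for alphabet size $\sigma$, a bound that does not control the leading constant when $\sigma=n^{\Omega(1)}$.

For LZ77, the closest work is the algorithm LZscan of K\"arkk\"ainen, Kempa and Puglisi~\cite{lzscan}. We take from it the plan of parsing block by block and finishing long factors by pattern matching. LZscan computes and inverts matching statistics with rank queries on a Burrows--Wheeler transform, and its linear time bound is stated for polylogarithmic alphabets. We replace that machinery by suffix trees of pairs of overlapping pieces, a device that Kociumaka, Starikovskaya and Vildh{\o}j~\cite{ksv} used for longest common substrings. Reading earlier occurrences off minimum leaf labels is classical~\cite{gusfield}.

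For LZ78, placing the factors on a suffix tree and navigating by level ancestors is due to Bannai et al.~\cite{bit} and Nakashima et al.~\cite{nakashima}; the former also exploit that LZ78 factors are short. Witnesses, and the descent whose cost is charged to the factor length, come from~\cite{fik}. What we add is that this technique can be run blockwise, without ever holding the LZ78 trie in searchable form.

\section{Preliminaries}
We use a word RAM with words of $\Omega(\lg n)$ bits and store all integers packed, in $\Oh{\lg n}$ bits each. The text $T[1..n]$, $n\ge2$, has letters in $[1..n^{\Oh{1}}]$. As in~\cite{fik}, it is read-only, it is not charged to the working space, and its last letter occurs only once. For $i\ne j$, let $\lce(i,j)$ be the length of the longest common prefix of $T[i..n]$ and $T[j..n]$.

In a suffix tree, $d(v)$ is the length of the string spelled from the root to the node $v$. Every node counts as its own ancestor. Pairs of integers are compared lexicographically. To \term{offer} a pair to a variable is to replace the variable by the larger of the two.

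Our running example is $T=(\mathtt{ab})^7\mathtt{a\$}$, with $n=16$.

\subsection{Lempel Ziv Factorization}
Each factorization $T=f_1\cdots f_z$ is defined from left to right. In both definitions, $j=|f_1\cdots f_{x-1}|+1$ is the position at which $f_x$ starts.

\begin{definition}
Let $\lambda(j)=\max_{p<j}\lce(p,j)$, with $\lambda(1)=0$. The factor $f_x$ has length $\max(1,\lambda(j))$ in the \term{LZ77 factorization}, and length $\lambda(j)+1$ in the \term{classic LZ77 factorization}. Its \term{reference} is a position $p<j$ with $\lce(p,j)=\lambda(j)$ if $\lambda(j)>0$, and is $0$ otherwise.
\end{definition}

\begin{definition}
Let $f_0$ be empty. In the \term{LZ78 factorization}, $f_x=f_y\,T[j+|f_y|]$, where $f_y$ is the longest of $f_0,\dots,f_{x-1}$ that is a prefix of $T[j..n]$. The \term{reference} of $f_x$ is $y$.
\end{definition}

Since $T[n]$ is unique, no factor runs past the end of the text.

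\subsection{Data Structures}\label{sec:ds}
We rely on four standard deterministic tools.
\begin{itemize}
\item The suffix tree of a string of length $m$ over $[1..m]$, with parent pointers and the values $d(v)$, can be built in $\Oh{m}$ time and the space of $\Oh{m}$ integers~\cite{farach}.
\item Within the same bounds, a tree with $m$ nodes can be prepared to return the ancestor of a given node on a given level in constant time~\cite{la}. So we can step from a node to its child towards a given leaf in constant time.
\item For a pattern $P$, the Knuth--Morris--Pratt (KMP) algorithm~\cite{kmp} reports, for $e=1,\dots,n$ in turn, the length $q_e$ of the longest prefix of $P$ that is a suffix of $T[1..e]$. It takes $\Oh{n+|P|}$ time and uses $\Oh{1}$ variables and one table of $|P|$ integers from $[0..|P|-1]$.
\item Using $\Oh{n}$ time and $\Oh{n}$ bits, a bit vector of length $\Oh{n}$ can be prepared for constant-time select queries, which return the position of its $x$-th one~\cite{clark}. This is needed only to read the finished output.
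\end{itemize}

\subsubsection{Output.}
We keep an array $A[1..n]$ of $\lceil\lg n\rceil$-bit cells and a bit vector $B[1..n+1]$, in which initially only $B[1]$ is set. To output a factor $f_x$ starting at $j$, we write its reference to $A[x]$ and set $B[j+|f_x|]$. At the end we prepare $B$ for select queries, which give the position and length of any factor. All this takes $n\lg n+\Oh{n}$ bits.

\subsubsection{Pair Trees.}
Let $b$ be an integer with $\sqrt{2n}\le b\le n$. Divide $[1..n]$ into $k=\lceil n/b\rceil$ consecutive \term{blocks} $I_1,\dots,I_k$ of $b$ positions, the last one possibly shorter. Let $X_t$ be the substring of $T$ that covers $I_t$ and, if it exists, $I_{t+1}$. With two new letters $\#$ and $\#'$, the \term{pair tree} $\ST_{s,t}$ is the suffix tree of $X_s\#X_t\#'$ if $s<t$, and of $X_t\#'$ if $s=t$. For $r\in\{s,t\}$ and $j\in I_r$, \term{leaf $j$} is the leaf whose suffix starts at the copy of $T[j]$ in $X_r$. The other leaves carry no label.

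As $b\ge\sqrt n$, a constant number of radix sort passes in base $b$ replace the at most $4b+2$ letters by their ranks. Hence a pair tree, with level ancestors and an array of pointers to its labeled leaves, can be built in $\Oh{b}$ time and $\Oh{b\lg n}$ bits. It represents all matches of length up to $b$ faithfully:

\begin{lemma}\label{lem:pair}
Let $i,j\in I_s\cup I_t$ be distinct, and let $v$ be the lowest common ancestor of leaves $i$ and $j$ in $\ST_{s,t}$. Then $\min(b,d(v))=\min(b,\lce(i,j))$.
\end{lemma}
\begin{proof}
The string of leaf $j$ begins with $T[j..\min(j+b-1,n)]$, and likewise for $i$. Let $\ell=\lce(i,j)$. If $\ell\ge b$, these two beginnings are equal and have length $b$, so $d(v)\ge b$. Otherwise they contain the differing letters $T[i+\ell]$ and $T[j+\ell]$, which exist because $T[n]$ is unique. Then $d(v)=\ell$.
\qed\end{proof}

\subsubsection{Rounds.}
Our algorithms run in rounds $t=1,\dots,k$. Round $t$ outputs the factors that start in $I_t$, if there are any. It builds $\ST_{1,t},\dots,\ST_{t,t}$ one after the other in the same memory, and keeps a pair $R[j]$, initially $(0,0)$, for each $j\in I_t$. Sections~\ref{sec:77} and~\ref{sec:78} show:
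\begin{quote}
$(*)$\quad A round takes $\Oh{n}$ time and, besides $A$ and $B$, at most $c\,b\lg n$ bits, for a constant $c\ge1$ independent of $b$.
\end{quote}
This implies Theorem~\ref{thm}. Choose $b=\lceil\max(\epsilon n/c,\sqrt{2n})\rceil$. Then there are $k\le c/\epsilon+1$ rounds, and the extra space is
\[
c\,b\lg n\le\epsilon n\lg n+c\,(\sqrt{2n}+1)\lg n=\epsilon n\lg n+\Oh{n}.
\]
In the running example we use $b=6$.

\section{LZ77}\label{sec:77}
The pair trees determine every factor shorter than $b$. At most one other factor starts in each block, so we can afford a scan of the whole text for it.

\subsection{Algorithm}
We describe round $t$.

\subsubsection{Short Matches.}
For $s=1,\dots,t$, build $\ST_{s,t}$ and compute bottom-up the smallest leaf label $m(v)$ in the subtree of each node $v$ (or $\infty$ if there is none). For each $j\in I_t$, climb from leaf $j$ to the first node $v$ with $m(v)<j$. If there is such a node, offer $(\min(b,d(v)),\,m(v))$ to $R[j]$.

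The climb from leaf $j$ passes only nodes $u$ with $m(u)=j$, so no node is passed twice. Each tree therefore costs $\Oh{b}$ time, and all of them together cost $\Oh{kb}=\Oh{n}$.

\begin{lemma}\label{lem:77}
Afterwards, for each $j\in I_t$, the pair $R[j]=(\ell,p)$ satisfies $\ell=\min(b,\lambda(j))$. If $\ell>0$, then $p<j$ and $\lce(p,j)\ge\ell$.
\end{lemma}
\begin{proof}
In $\ST_{s,t}$, consider the lowest common ancestors of leaf $j$ with the leaves $i<j$. If there are any, the climb stops at the deepest of them, $v$, which is obtained for $i=m(v)$. By Lemma~\ref{lem:pair}, the offered length is the maximum of $\min(b,\lce(i,j))$ over all $i<j$ in $I_s\cup I_t$, and $i=m(v)$ attains it. Every $i<j$ lies in some $I_s$ with $s\le t$.
\qed\end{proof}

\subsubsection{Parsing.}
While the next factor $f_x$ starts at some $j\in I_t$, read $R[j]=(\ell,p)$. If $\ell<b$, then $\lambda(j)=\ell$ by Lemma~\ref{lem:77}, and we output $f_x$ with reference $p$, or with reference $0$ if $\ell=0$.

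If $\ell=b$, we run KMP with the pattern $T[j..n]$. Its table fits into $A[j..n]$, and these cells are free because the output so far occupies $A[1..x-1]$ and $x\le j$. Among the reported matches whose starting position $e-q_e+1$ is less than $j$, we keep a longest one. Its length is at most $\lambda(j)$ by definition. Conversely, let $i<j$ satisfy $\lce(i,j)=\lambda(j)$. At $e=i+\lambda(j)-1$ we have $q_e\ge\lambda(j)$, and hence $e-q_e+1\le i<j$. So the match we keep gives both $\lambda(j)$ and a reference, and we output $f_x$.

In this last case $|f_x|\ge b$, so the next factor starts beyond $I_t$. A round thus calls KMP at most once and takes $\Oh{n}$ time. Besides $A$ and $B$ it stores only $R$, one pair tree with its values $m(v)$, and $\Oh{1}$ variables. This proves $(*)$ for LZ77.

In the example, round 1 outputs $\mathtt a$ and $\mathtt b$ and then reads $R[3]=(6,1)$. KMP, with its table in $A[3..16]$, finds $\lambda(3)=13$. Round 2 outputs nothing, and round 3 outputs $\mathtt{\$}$.

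\subsection{Classic LZ77 Factorization}
The procedure above finds $\lambda(j)$ and a reference for whichever $j\in I_t$ it is given. For the classic variant we let the factor have length $\lambda(j)+1$. The analysis is unchanged.

\section{LZ78}\label{sec:78}
Here no long factors occur, by the following well-known observation (cf.~\cite{bit}).

\begin{lemma}\label{lem:short}
The LZ78 factors are distinct, every proper prefix of $f_x$ is among $f_0,\dots,f_{x-1}$, and $|f_x|\le b$.
\end{lemma}
\begin{proof}
Let $y$ be the reference of $f_x$. By the maximality of $f_y$, the string $f_x$ is not an earlier factor. Its proper prefixes are $f_y$ and the proper prefixes of $f_y$, so the second claim follows by induction. Hence there are factors of all lengths $1,\dots,|f_x|$. Their total length is at most $n$, which gives $|f_x|\le\sqrt{2n}\le b$.
\qed\end{proof}

Let $f_y$ start at $p\in I_s\cup I_t$. As $|f_y|\le b$, the string of leaf $p$ in $\ST_{s,t}$ begins with $f_y$. The \term{witness} of $f_y$ is the highest ancestor $w$ of leaf $p$ with $d(w)\ge|f_y|$. The \term{tag} of $f_y$ is the pair $(|f_y|,y)$; the tag of $f_0$ is $(0,0)$.

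\begin{lemma}\label{lem:witness}
For $j\in I_s\cup I_t$ with $j\neq p$, the factor $f_y$ is a prefix of $T[j..n]$ if and only if its witness is an ancestor of leaf $j$.
\end{lemma}
\begin{proof}
Let $v$ be the lowest common ancestor of leaves $p$ and $j$. The first condition says $\lce(p,j)\ge|f_y|$, and the second says $d(v)\ge|f_y|$. Since $|f_y|\le b$, they are equivalent by Lemma~\ref{lem:pair}.
\qed\end{proof}

\subsection{Algorithm}
In round $t$, call a factor \term{old} if it starts before $I_t$ (or is $f_0$), and \term{new} if it starts in $I_t$. Whenever we build a pair tree, we give each node $v$ a pair $M[v]$, initially $(0,0)$.

\subsubsection{Old Factors.}
For $s=1,\dots,t-1$, build $\ST_{s,t}$ and do the following.
\begin{enumerate}
\item For each factor starting at some $p\in I_s$, descend from the root towards leaf $p$ until its witness $w$ is reached, and offer its tag to $M[w]$.
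\item Visit the nodes in pre-order, offering to each $M[v]$ the pair of the parent of $v$.
\item For each $j\in I_t$, offer the pair of leaf $j$ to $R[j]$.
\end{enumerate}
By Lemma~\ref{lem:witness}, $R[j]$ ends up as the tag of the longest old factor that is a prefix of $T[j..n]$.

One scan of $B$ per round supplies the positions, lengths and indices of the old factors. The descent for $f_y$ takes at most $|f_y|$ steps, and the factors starting in one block have total length at most $2b$. So each tree again costs $\Oh{b}$ time.

\subsubsection{New Factors.}
Build $\ST_{t,t}$. While the next factor $f_x$ starts at some $j\in I_t$, execute:
\begin{tabbing}
\qquad\=\qquad\=\kill
\>$(\ell,y)\gets R[j]$;\quad $v\gets$ root\\
\>\textbf{while} $d(v)\le\ell$ \textbf{do}\\
\>\>$v\gets$ the child of $v$ towards leaf $j$\\
\>\>offer $M[v]$ to $(\ell,y)$\\
\>output $T[j..j+\ell]$ with reference $y$\\
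\>offer $(\ell+1,x)$ to $M[v]$
\end{tabbing}

The example factorizes as $\mathtt{a|b|ab|aba|ba|bab|aba\$}$. In round 2 the old factor $f_2=\mathtt b$ gives $R[8]=R[10]=(1,2)$. The descent for $j=8$ stops at the node $\mathtt{ba}$ and leaves the tag $(2,5)$ there. The descent for $j=10$ picks up this tag, goes one node further, and outputs $f_6=\mathtt{bab}$ with reference $5$.

\subsection{Correctness of the Descent}

\begin{lemma}\label{lem:descent}
Each execution takes $\Oh{|f_x|}$ time, outputs $f_x$ with its reference, and offers the tag of $f_x$ at the witness of $f_x$.
\end{lemma}
\begin{proof}
By induction, the offers made to $M$ so far are exactly the tags of the new factors preceding $f_x$, each at its witness. By Lemma~\ref{lem:witness} and the property of $R[j]$, the pair $(\ell,y)$ is therefore always the tag of an earlier factor that is a prefix of $T[j..n]$. Thus $\ell<|f_x|\le d(\text{leaf }j)$. So the loop never tries to pass the leaf, and it ends after at most $|f_x|$ steps, as each step increases $d(v)$. It runs at least once, and $\ell$ never decreases. The final node $v$ and its parent $u$ hence satisfy
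\begin{equation}\label{eq:stop}
d(u)\le\ell<d(v).
\end{equation}

We claim that $g=T[j..j+\ell]$ is not an earlier factor. It is not old, because $\ell$ is at least the length stored in $R[j]$. If it were an earlier new factor, its witness would be an ancestor of leaf $j$ by Lemma~\ref{lem:witness}, and so would equal $v$ by~\eqref{eq:stop}. The length in $M[v]$ would then be at least $\ell+1$. This is impossible, since $M[v]$ has just been offered to $(\ell,y)$.

By Lemma~\ref{lem:short}, no extension of $g$ is an earlier factor either. So $f_y$ is the longest earlier factor that is a prefix of $T[j..n]$, and $f_x=g$. By~\eqref{eq:stop}, its witness is $v$.
\qed\end{proof}

The new factors have total length at most $2b$, so the round takes $\Oh{n+kb}=\Oh{n}$ time. Besides $A$ and $B$ it stores only $R$, one pair tree with its pairs $M[v]$, and $\Oh{1}$ variables. This proves $(*)$ for LZ78 and completes the proof of Theorem~\ref{thm}.

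\begin{thebibliography}{99}
\bibitem{bit} Bannai, H., Inenaga, S., Takeda, M.: Efficient LZ78 factorization of grammar compressed text. In: Proc. SPIRE (2012). arXiv:1207.4607
\bibitem{la} Bender, M.A., Farach-Colton, M.: The level ancestor problem simplified. Theor. Comput. Sci. 321(1), 5--12 (2004)
\bibitem{clark} Clark, D.R.: Compact Pat Trees. Ph.D. thesis, University of Waterloo (1996)
\bibitem{farach} Farach, M.: Optimal suffix tree construction with large alphabets. In: Proc. FOCS, pp. 137--143 (1997)
\bibitem{fik} Fischer, J., I, T., K\"oppl, D.: Lempel Ziv computation in small space (LZ-CISS). In: Proc. CPM (2015). arXiv:1504.02605
\bibitem{fiks} Fischer, J., I, T., K\"oppl, D., Sadakane, K.: Lempel--Ziv factorization powered by space efficient suffix trees. Algorithmica 80(7), 2048--2081 (2018)
\bibitem{gusfield} Gusfield, D.: Algorithms on Strings, Trees, and Sequences. Cambridge University Press (1997)
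\bibitem{lzscan} K\"arkk\"ainen, J., Kempa, D., Puglisi, S.J.: Lightweight Lempel-Ziv parsing. In: Proc. SEA (2013). arXiv:1302.1064
\bibitem{kmp} Knuth, D.E., Morris, J.H., Pratt, V.R.: Fast pattern matching in strings. SIAM J. Comput. 6(2), 323--350 (1977)
\bibitem{ksv} Kociumaka, T., Starikovskaya, T., Vildh{\o}j, H.W.: Sublinear space algorithms for the longest common substring problem. In: Proc. ESA (2014). arXiv:1407.0522
\bibitem{ks} K\"oppl, D., Sadakane, K.: Lempel-Ziv computation in compressed space (LZ-CICS). In: Proc. DCC (2016). arXiv:1510.02882
\bibitem{mnn} Munro, J.I., Navarro, G., Nekrich, Y.: Space-efficient construction of compressed indexes in deterministic linear time. In: Proc. SODA (2017). arXiv:1607.04346
\bibitem{nakashima} Nakashima, Y., I, T., Inenaga, S., Bannai, H., Takeda, M.: Constructing LZ78 tries and position heaps in linear time for large alphabets. Inf. Process. Lett. 115(9) (2015). arXiv:1501.06619
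\bibitem{lz77} Ziv, J., Lempel, A.: A universal algorithm for sequential data compression. IEEE Trans. Inf. Theory 23(3), 337--343 (1977)
\bibitem{lz78} Ziv, J., Lempel, A.: Compression of individual sequences via variable-rate coding. IEEE Trans. Inf. Theory 24(5), 530--536 (1978)
\end{thebibliography}

\end{document}
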